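\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{{\cal Z}}
\newcommand{\U}{{\cal U}}
\newcommand{\T}{{\cal T}}

\begin{document}

\begin{center}
{\LARGE Free matrix potential for\\[2mm] heterotic string theory on a torus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The general asymptotically flat solution is constructed, near spatial infinity, for the low--energy heterotic string theory with $n$ Abelian gauge fields reduced on a $d$--torus to three dimensions. It is parametrized by one $(d+1)\times(d+1+n)$ matrix potential which transforms linearly under the charging symmetries and also obeys a linear equation, the flat Laplace equation. The scalar fields, the three--metric and the vector potentials are recovered from it by convergent series. No spatial symmetry and no condition on the charges are assumed. The construction applies to any analytic $\sigma$--model coupled to three--dimensional gravity. In particular, it proves Geroch's multipole conjectures for general stationary fields, including those of zero mass.
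\end{abstract}

\section{Introduction}

A change of variables can simplify a nonlinear theory at two levels. It may linearize a symmetry, and then each known solution yields its whole orbit. It may also linearize the field equations, and then no seed solution is needed.

The heterotic string theory on a torus becomes, in three dimensions, a $\sigma$--model coupled to gravity \cite{ms,s}. For this model the first level was reached by Herrera--Aguilar and Kechkin \cite{cs} and by Kechkin \cite{k}. They collected the scalars into a rectangular matrix $\Z$ on which the charging symmetries act linearly, and in \cite{k} the same was done for the vector potentials. The equation for $\Z$ remains nonlinear and coupled to the three--metric. The formalism has been used to generate solutions from Einstein--Maxwell seeds \cite{gen} and to build an extremal class with at most $2(d+1)$ harmonic functions \cite{iwp}. Other extremal classes come from null geodesics and nilpotent subalgebras \cite{nil}. These extremal classes all have a flat three--metric.

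Here we reach the second level for all asymptotically flat fields, in a neighbourhood of infinity. We replace the pair formed by $\Z$ and the three--metric with a single matrix $\U$. It has the size and the transformation law of $\Z$, and its entries are arbitrary decaying harmonic functions on flat space.

Such a parametrization is a question about multipole moments \cite{g,h}, which to our knowledge has not been settled even for vacuum General Relativity. Geroch conjectured that the moments determine a solution and that they can be prescribed freely, subject to a convergence condition. Analyticity at infinity and uniqueness were proved for a nonzero monopole by Beig and Simon and by Kundu \cite{bs}; see \cite{si} for the electrovacuum. B\"ackdahl and Herberthson found a necessary growth condition on the moments \cite{bh}. It is known to be sufficient in the axisymmetric case \cite{ba} and in the static case \cite{he}, where the proof rests on Friedrich's work \cite{f}. For general stationary vacuum fields of nonzero mass, Ace\~na \cite{a} proved a convergence theorem in terms of ``null data'', which are related to the moments only implicitly. We work with the moments themselves and allow arbitrary monopoles. The latter point matters in string theory, where the invariant square of the monopole is indefinite and vanishes on the extremal solutions.

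Some of our tools are borrowed. The counting of angular momenta in stationary expansions goes back to Thorne, G\"ursel, and Blanchet and Damour \cite{t}. An exterior boundary value problem for the vacuum equations was solved by Reula \cite{r}. After inversion, our coordinates take the normal form used in \cite{bh,he}. The new steps are a majorant which controls the loss of derivatives in the expansion, and a proof of completeness by continuation to complex values of $\ln r$.

In Section 2 we derive the free potential representation for a general $\sigma$--model and prove convergence. Section 3 shows that it covers every solution, with a potential that is unique up to Euclidean motions. Section 4 specializes to the heterotic string. Section 5 relates $\U$ to the multipole moments, and Section 6 gives the vector potentials.

\section{Free potential derivation}

Let $\Z$ take values near the origin of a finite--dimensional real vector space $V$. Let $\gamma$ be a real--analytic metric of any signature defined there, and let $\Gamma$ denote its Christoffel symbols. We consider the system
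\begin{equation}\label{eom}
\Delta_h\Z+h^{\mu\nu}\Gamma(\partial_\mu\Z,\partial_\nu\Z)=0,\qquad
R_{\mu\nu}=T_{\mu\nu}\equiv\gamma(\partial_\mu\Z,\partial_\nu\Z)
\end{equation}
for $\Z$ and a Riemannian three--metric $h$.

Put $r=|x|$ and $\omega=x/r$. The notation $O(r^{-\alpha})$ includes the requirement that Cartesian derivatives of each order $p$ decay as $r^{-\alpha-p}$. A smooth solution defined for large $r$ is {\it asymptotically flat} if $\Z$ and $h_{\mu\nu}-\delta_{\mu\nu}$ are $O(r^{-\alpha})$ for some $\alpha>0$. Two solutions are {\it equivalent} if they are related by a diffeomorphism between neighbourhoods of infinity which takes infinity to infinity. A {\it free potential} is a $V$--valued solution of the flat Laplace equation, defined for large $r$ and vanishing at infinity. Thus
\begin{equation}\label{U}
\U=\sum_{j\ge0}r^{-j-1}\,\U_j(\omega),
\end{equation}
where the $\U_j$ are spherical harmonics of degree $j$ which grow at most exponentially with $j$.

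Our main statement has three parts.

\medskip\noindent
{\bf A.} {\it Every free potential defines an asymptotically flat solution $(\Z[\U],h[\U])$ of Eqs.~(\ref{eom}) through the recursion (\ref{rec}) below. The series converges outside the radius (\ref{rad}).}

\smallskip\noindent
{\bf B.} {\it Every asymptotically flat solution is equivalent to one of these.}

\smallskip\noindent
{\bf C.} {\it The potentials $\U$ and $\U'$ give equivalent solutions if and only if $\U'(x)=\U(a+Ox)$ with $a\in\mathbb R^3$ and $O\in O(3)$.}

\medskip
This section proves A. We look for solutions in {\it radial coordinates}, by which we mean that
\begin{equation}\label{gauge}
h=dr^2+r^2q_{AB}\,d\omega^Ad\omega^B,\quad q=\sigma+k,\quad k=O(r^{-3/2}),\quad \Z=O(r^{-1}).
\end{equation}
Here $\sigma$ is the metric of the unit sphere. We denote its connection by $\nabla$ and put $D=r\partial_r$. In Cartesian components $h_{\mu\nu}=\delta_{\mu\nu}+k_{\mu\nu}$ with $k_{\mu\nu}x^\nu=0$.

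For this metric
\[
r^2\Delta_h=D(D+1)+\tfrac12q^{AB}(Dk_{AB})D+\Delta_q ,
\]
and
\begin{equation}\label{riem}
\left[-\tfrac12D(D+1)k+\tfrac14Dk\,q^{-1}Dk\right]_{AB}=R_{rArB}
=R_{AB}+\left(R_{rr}-\tfrac12R\right)r^2q_{AB}.
\end{equation}
The last equality holds because the dimension is three. Take the first of Eqs.~(\ref{eom}), together with Eq.~(\ref{riem}) in which $R_{\mu\nu}$ is replaced by $T_{\mu\nu}$. For the pair $u=(\Z,k)$ they read
\begin{equation}\label{red}
\Lambda u=N(u),\qquad \Lambda u=\big([D(D+1)+\nabla^2]\Z,\;D(D+1)k\big),
\end{equation}
where $N=(N_1,N_2)$ is given by
\begin{align}
N_1&=(\nabla^2-\Delta_q)\Z-\tfrac12q^{AB}Dk_{AB}\,D\Z-\Gamma(D\Z,D\Z)-q^{AB}\Gamma(\nabla_A\Z,\nabla_B\Z),\nonumber\\
N_2&=\tfrac12Dk\,q^{-1}Dk-2\tau+\left[q^{AB}\tau_{AB}-\gamma(D\Z,D\Z)\right]q,\label{N}
\end{align}
and $\tau_{AB}=\gamma(\nabla_A\Z,\nabla_B\Z)$.

No equation has been lost. To see this, put $E_{\mu\nu}=R_{\mu\nu}-T_{\mu\nu}$ and $\bar E=E-\frac12h\,{\rm tr}_hE$. The second component of Eq.~(\ref{red}) says that $\bar E_{AB}+E_{rr}h_{AB}=0$. Since $h^{AB}\bar E_{AB}=-E_{rr}$ identically, the trace gives $E_{rr}=0$, and so $\bar E_{AB}=0$. By the first component of Eq.~(\ref{red}) and the Bianchi identity, $\bar E$ is divergence--free. This now means
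\[
\partial_r\big(\sqrt h\,\bar E_{rA}\big)=0,\qquad
\partial_r\big(\sqrt h\,\bar E_{rr}\big)+\partial_A\big(\sqrt h\,\bar E^A{}_r\big)=0 .
\]
The Cartesian components of $\bar E$ are $O(r^{-7/2})$, so $\sqrt h\,\bar E_{rA}$ and $\sqrt h\,\bar E_{rr}$ tend to zero at infinity. Hence both vanish, and in radial coordinates Eq.~(\ref{red}) is equivalent to Eqs.~(\ref{eom}).

Expand $N(u)=\sum_{i\ge2}N^{(i)}(u,\dots,u)$, with $N^{(i)}$ linear in each of its $i$ arguments. The maps $N^{(i)}$ commute with rotations and do not contain $r$ explicitly. Each monomial in them has exactly two derivatives, which enter as
\begin{equation}\label{types}
\begin{array}{ll}
N_1:&\nabla\nabla\Z,\quad\nabla k\,\nabla\Z,\quad Dk\,D\Z,\quad\nabla\Z\,\nabla\Z,\quad D\Z\,D\Z;\\[1mm]
N_2:&Dk\,Dk,\quad\nabla\Z\,\nabla\Z,\quad D\Z\,D\Z .
\end{array}
\end{equation}

Rotations act on a tensor field $f$ on the sphere through both its argument and its indices. Let $f=\sum_jf_{[j]}$ be the decomposition into parts of total spin $j$. We denote by $\T^e$ the space of formal series
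\begin{equation}\label{T}
\sum_{m\ge e}r^{-m}f_m(\omega),\qquad f_m\ \mbox{contains only spins}\ j\le m-e .
\end{equation}
The operators $D$ and $\nabla$ preserve $\T^e$. By the Clebsch--Gordan rule, products and contractions of elements of $\T^e$ and $\T^{e'}$ lie in $\T^{e+e'}$. A free potential lies in $\T^1$, and it lies in $\T^2$ only if it is zero.

On a term $r^{-m}f_{[j]}$ the two components of $\Lambda$ act as multiplication by $(m+j)(m-j-1)$ and by $m(m-1)$. If $0\le j\le m-p$, then
\begin{equation}\label{div}
(m+j)(m-j-1)\ge m(p-1),\qquad m(m-1)\ge m(p-1).
\end{equation}
Thus $\Lambda$ is invertible on $\T^p$ for $p\ge2$, and we can define
\begin{equation}\label{rec}
u^{(1)}=(\U,0),\qquad
u^{(p)}=\Lambda^{-1}\sum_{i=2}^p\ \sum_{p_1+\dots+p_i=p}N^{(i)}\big(u^{(p_1)},\dots,u^{(p_i)}\big).
\end{equation}
By induction $u^{(p)}\in\T^p$. Hence $u[\U]=\sum_pu^{(p)}$ is a formal solution of Eq.~(\ref{red}), and each of its coefficients is obtained by finitely many algebraic operations. It is the only formal solution with
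\begin{equation}\label{norm}
\Z-\U\in\T^2,\qquad k\in\T^2 .
\end{equation}
Indeed, the leading term of the difference of two such solutions lies in $\T^2$ and is annihilated by $\Lambda$.

We turn to convergence. The difficulty is that $N$ costs a factor $m^2$, whereas Eq.~(\ref{div}) returns only $m(p-1)$. Let $\|\cdot\|$ be the $L^2$ norm on the sphere, formed with an auxiliary Euclidean norm on $V$, and put
\[
|f|_s=\sum_j(2j+1)^{s+2}\|f_{[j]}\|,\qquad s=0,1,2 .
\]
For a pair of fields we add the norms. We use two standard properties of tensor harmonics of bounded rank:
\[
\|\nabla f_{[j]}\|\le\sqrt{j(j+1)}\,\|f_{[j]}\|,\qquad \sup|f_{[j]}|\le c\sqrt{2j+1}\,\|f_{[j]}\| .
\]
For $j\le j'$, a product of $f_{[j]}$ and $g_{[j']}$ contains at most $2j+1$ spins $j''$, and each satisfies $2j''+1\le2(2j'+1)$. Therefore
\begin{equation}\label{prod}
|f_{[j]}\,g_{[j']}|_s\le c'(2j+1)^{3/2}(2j'+1)^{s+2}\|f_{[j]}\|\,\|g_{[j']}\| ,
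\end{equation}
and summation gives $|fg|_s\le c'|f|_s|g|_s$.

Now let $u^l=r^{-m_l}f^l$, where $f^l$ contains only spins below $m_l$, and let $m=m_1+\dots+m_i$. Each of the two derivatives in a monomial of $N^{(i)}$ costs at most a factor $m$. The Taylor coefficients of $\gamma$, $\Gamma$ and $q^{-1}$ grow at most exponentially. Hence there is a constant $K$, depending only on $\gamma$ and the norm on $V$, such that for all $i\ge2$
\begin{equation}\label{K}
\big|r^mN^{(i)}(u^1,\dots,u^i)\big|_0\le\frac{K^{i-1}}{i}\,m^2\,|f^1|_0\cdots|f^i|_0 .
\end{equation}
We take $K$ so large that, for $|u|_0\le1/K$, these Taylor series converge and $q$ is positive definite.

Let $A_{pm}$ be the norm $|\cdot|_0$ of the coefficient of $r^{-m}$ in $u^{(p)}$, and form the series $A=\sum A_{pm}\epsilon^pw^m$. Choose $M$ and $\ell$ with $|\U_j|_0\le M\ell^j$ for all $j$. Eqs.~(\ref{div}), (\ref{rec}) and (\ref{K}) give
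\begin{equation}\label{ineq}
A_{1m}\le M\ell^{m-1},\qquad (p-1)A_{pm}\le m\,[F(A)]_{pm},\qquad F(A)=\sum_{i\ge2}\frac{K^{i-1}}{i}A^i ,
\end{equation}
where $[\ \cdot\ ]_{pm}$ is the coefficient of $\epsilon^pw^m$.

The corresponding equalities can be solved in closed form. Let $B(\epsilon,w)$ be the root of
\begin{equation}\label{quad}
B\,(1-\ell w-KB)=\epsilon Mw
\end{equation}
which vanishes at $\epsilon=0$. Differentiating Eq.~(\ref{quad}), we find
\[
\epsilon\partial_\epsilon B-B=\frac{KB^2}{1-\ell w-2KB},\qquad
w\partial_wB=\frac{B(1-KB)}{1-\ell w-2KB}.
\]
Since $F'(B)=KB/(1-KB)$, it follows that $\epsilon\partial_\epsilon B-B=w\partial_wF(B)$. Also $B_{1m}=M\ell^{m-1}$. So the coefficients of $B$ satisfy (\ref{ineq}) with equality signs, and induction on $p$ gives $A_{pm}\le B_{pm}$. Explicitly,
\[
B=\sum_{p\ge1}\frac1p\binom{2p-2}{p-1}\frac{K^{p-1}(\epsilon Mw)^p}{(1-\ell w)^{2p-1}} .
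\]
At $\epsilon=1$ and $w=1/r$ this converges, with sum below $1/(2K)$, whenever $\ell w<1$ and $4KMw<(1-\ell w)^2$. These conditions amount to
\begin{equation}\label{rad}
r>r_*=\left(\sqrt{KM}+\sqrt{\ell+KM}\right)^2 .
\end{equation}
Differentiation inserts only powers of $m$. Thus for $r>r_*$ the series $u[\U]$ converges absolutely with all its derivatives. Its sum satisfies Eqs.~(\ref{gauge}) and (\ref{red}), which proves A.

\section{Completeness and uniqueness}

Take any asymptotically flat solution. We first bring it to radial coordinates, using two standard facts of linear theory \cite{bar,sb}:

\smallskip\noindent
1) a metric $\delta+O(r^{-\alpha})$ with $0<\alpha<1$ has harmonic coordinates near infinity in which it has the same decay;

\smallskip\noindent
2) if $f$ decays and its flat Laplacian is $O(r^{-\beta-2})$, then $f=O(r^{-\beta})$ for $0<\beta<1$, and $f={\rm const}/r+O(r^{-\beta})$ for $1<\beta<2$.

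\smallskip
In harmonic coordinates, Eqs.~(\ref{eom}) show that the flat Laplacians of $\Z$ and $h_{\mu\nu}$ are $O(r^{-2\alpha-2})$. Repeated use of 2) gives $\Z=O(r^{-1})$ and $h_{\mu\nu}=\delta_{\mu\nu}+c_{\mu\nu}/r+O(r^{-3/2})$. At leading order the harmonic condition reads $(c_{\mu\nu}-\frac12c_{\lambda\lambda}\delta_{\mu\nu})\omega^\nu=0$ for all $\omega$, so $c_{\mu\nu}=0$. The Christoffel symbols $\Gamma_h$ of $h$ are therefore $O(r^{-5/2})$.

Fix $a\in\mathbb R^3$. A geodesic $X=a+r\omega+\xi(r,\omega)$ asymptotic to the ray $a+r\omega$ is found from
\begin{equation}\label{geo}
\xi(r,\omega)=-\int_r^\infty(s-r)\,\Gamma_h(a+s\omega+\xi)\big(\omega+\partial_s\xi,\ \omega+\partial_s\xi\big)\,ds .
\end{equation}
On a region $r\ge r_0$ with $r_0$ large, the right side is a contraction of a ball in the norm $\sup(r^{1/2}|\xi|+r^{3/2}|\partial_r\xi|)$, with Lipschitz constant of order $r_0^{-3/2}$. The differentiated equations are estimated in the same way, so $\xi=O(r^{-1/2})$. Hence $r\omega\mapsto X$ is a coordinate system near infinity in which $h-\delta=O(r^{-3/2})$. Along each geodesic $h(\partial_rX,\partial_rX)$ is constant, and its limit is $1$. It follows that
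\[
\partial_r\,h(\partial_rX,\partial_AX)=\tfrac12\,\partial_A\,h(\partial_rX,\partial_rX)=0 .
\]
Since $h(\partial_rX,\partial_AX)$ decays as $r^{-1/2}$, it vanishes. The new coordinates are thus radial, and $u=(\Z,k)$ solves Eq.~(\ref{red}).

Next we show that $u$ is a convergent series in $1/r$. Put $t=\ln r$, so that $D=\partial_t$ and Eq.~(\ref{red}) is invariant under shifts of $t$. Let $S$ be either the half--line $S_0=[0,\infty)$ or the sector $S_1=\{|{\rm Im}\,t|\le{\rm Re}\,t\}$. We consider complex--valued fields whose spin components are continuous on $S$ and, for $S_1$, holomorphic in the interior. Put
\[
|f|_{s,\beta}=\sum_j(2j+1)^{s+2}\sup_{t\in S}e^{\beta\,{\rm Re}\,t}\|f_{[j]}(t)\| .
\]
Let ${\sf X}(S)$ and ${\sf Y}(S)$ be the Banach spaces of pairs with the norms
\begin{align*}
\|(\Z,k)\|_{\sf X}&=|\Z|_{2,3/4}+|D\Z|_{1,3/4}+|k|_{1,3/2}+|Dk|_{1,3/2},\\
\|(f,g)\|_{\sf Y}&=|f|_{0,3/4}+|g|_{1,3/2}.
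\end{align*}
The derivation of Eq.~(\ref{prod}) bounds each spin component of a product separately, so it remains valid with the suprema inside the sum. With the list (\ref{types}) this gives, for some constant $K_1$,
\begin{equation}\label{NX}
\|N^{(i)}(u^1,\dots,u^i)\|_{\sf Y}\le K_1^{i-1}\|u^1\|_{\sf X}\cdots\|u^i\|_{\sf X}.
\end{equation}

The linear problem $\Lambda(\Z,k)=(f,g)$ with $\Z|_{t=0}=0$ is solved by
\begin{align}
\Z_{[j]}(t)&=z_j(t)-e^{-(j+1)t}z_j(0),\qquad z_j=-\frac{I_j+I'_j}{2j+1},\nonumber\\
I_j(t)&=\int_0^te^{-(j+1)(t-s)}f_{[j]}(s)\,ds,\qquad I'_j(t)=\int_0^\infty e^{-js}f_{[j]}(t+s)\,ds,\nonumber\\
k(t)&=\int_0^\infty(e^s-1)\,g(t+s)\,ds .\label{green}
\end{align}
The integral $I_j$ is taken along the straight segment, on which $|ds|\le\sqrt2\,d\,{\rm Re}\,s$. The weighted suprema of $I_j$ and $I'_j$ are at most $\sqrt2/(j+\frac14)$ and $1/(j+\frac34)$ times that of $f_{[j]}$. Moreover,
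\[
Dz_j=\frac{(j+1)I_j-jI'_j}{2j+1},\qquad Dk=-\int_0^\infty e^sg(t+s)\,ds ,
\]
and the integrals containing $g$ converge because $3/2>1$. So Eq.~(\ref{green}) defines a bounded operator ${\sf G}:{\sf Y}\to{\sf X}$. The solution is unique in ${\sf X}$: the weights and the boundary condition exclude the homogeneous solutions $e^{jt}$, $e^{-(j+1)t}$ for $\Z_{[j]}$ and $1$, $e^{-t}$ for $k$.

Consequently, for small $u\in{\sf X}$, Eq.~(\ref{red}) with $\Z|_{t=0}=\varphi$ is equivalent to
\begin{equation}\label{fix}
u={\sf P}\varphi+{\sf G}N(u),\qquad {\sf P}\varphi=\Big(\sum_je^{-(j+1)t}\varphi_{[j]},\ 0\Big).
\end{equation}
We have $\|{\sf P}\varphi\|_{\sf X}\le2|\varphi|_2$. By Eq.~(\ref{NX}) there is $\eta>0$ such that, for $|\varphi|_2\le\eta/4$, the right side of Eq.~(\ref{fix}) is a contraction of the ball of radius $\eta$, both in ${\sf X}(S_0)$ and in ${\sf X}(S_1)$.

Return to the given solution. By Eq.~(\ref{gauge}), which controls all angular derivatives, the norm of $u(t+t_0)$ in ${\sf X}(S_0)$ tends to zero as $t_0\to\infty$. After a shift of $t$, the solution is therefore the unique small fixed point in ${\sf X}(S_0)$ for its own boundary value $\varphi$. The fixed point in ${\sf X}(S_1)$ with the same $\varphi$ restricts to a small fixed point on $S_0$. So it is a holomorphic extension of the given solution.

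Call a pair $(\Z,k)$ {\it elementary} if $\Z\in\T^1$, $k\in\T^2$ and both series are finite. Let ${\sf X}^*$ be the closure of the elementary pairs in ${\sf X}(S_1)$. It contains ${\sf P}\varphi$. If $u$ is elementary, then $N^{(i)}(u,\dots,u)$ is a finite sum in $\T^2$, and so is $v=\Lambda^{-1}N^{(i)}(u,\dots,u)$. Uniqueness for the linear problem gives
\[
{\sf G}N^{(i)}(u,\dots,u)=v-{\sf P}\psi ,
\]
where $\psi$ is the first component of $v$ at $t=0$. This pair is elementary again. By continuity and Eq.~(\ref{NX}), the contraction preserves the ball of ${\sf X}^*$, and so its fixed point lies in ${\sf X}^*$.

Elementary pairs are polynomials in $w=e^{-t}$, and the image of $S_1$ under $t\mapsto w$ contains the whole punctured disc $0<|w|\le e^{-\pi}$. Our solution is thus a uniform limit of such polynomials on this disc, in the norm $|\cdot|_0$. Hence it is holomorphic in $w$ for $|w|<e^{-\pi}$. Its Taylor coefficients $u_m$ are limits of those of the polynomials, so they inherit the restrictions on the spins. They also satisfy the Cauchy estimates $|u_m|_0\le Ce^{\pi m}$.

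Let $\U$ be the sum of the terms of $\Z$ with $j=m-1$. By the Cauchy estimates it is a free potential, and Eq.~(\ref{norm}) holds. Therefore $u=u[\U]$, and B is proved.

It remains to prove C. The recursion (\ref{rec}) commutes with $O(3)$. To treat translations, start from $u[\U]$ and pass to the radial coordinates defined by Eq.~(\ref{geo}) with some $a$. The classes (\ref{T}) make sense for Cartesian tensors, and the operator $r\partial_\mu$ preserves them. Thus $r\Gamma_h\in\T^2$, while $\omega$ and $a/r$ belong to $\T^0$. Write Taylor's formula as
\begin{equation}\label{tay}
f(x+a+\xi)=\sum_{p\ge0}\frac1{p!}\left(\frac{a+\xi}{r}\right)^p\cdot r^p\partial^pf(x).
\end{equation}
Iterate Eq.~(\ref{geo}) starting from $\xi=0$. Each step improves the accuracy by a factor $r^{-2}$, and by Eq.~(\ref{tay}) each step preserves the property $\xi/r\in\T^2$. So $\xi/r$ has an asymptotic expansion in $\T^2$. Applying Eq.~(\ref{tay}) to $\U$ and to $\Z-\U$, we obtain
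\[
\Z(x+a+\xi)-\U(x+a)\in\T^2 .
\]
By the proof of B, the solution has the form $u[\U']$ in the new coordinates. Eq.~(\ref{norm}) then gives $\U'(x)=\U(x+a)$.

Conversely, let $\Psi$ be an equivalence between two of the solutions of A. Both metrics are $\delta+O(r^{-2})$, so $\partial\Psi$ is bounded and $|\Psi(x)|$ is comparable with $r$. The transformation law of the Christoffel symbols gives $\partial\partial\Psi=O(r^{-3})$. Integrating twice, we find $\Psi=a+Ox+O(r^{-1})$ with $O$ orthogonal. The images of the coordinate rays are geodesics which solve Eq.~(\ref{geo}) with $\omega$ replaced by $O\omega$. By uniqueness for that equation, $\Psi$ is the composition of $O$ with the change of coordinates just studied. This proves C.

\section{Free potential in heterotic string theory}

Consider the metric, dilaton, Kalb--Ramond field and $n$ Abelian gauge fields in $d+3$ dimensions, independent of $d$ coordinates which include the time. As in \cite{s,k}, the nondynamical three--dimensional two--form is set to zero. The scalars and the dualized vectors form two matrix Ernst potentials ${\cal X}$ and ${\cal A}$. They are combined in \cite{cs,k} into the $(d+1)\times(d+1+n)$ matrix
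\[
\Z=\Big(2({\cal X}+\Sigma)^{-1}-\Sigma,\ \ \sqrt2\,({\cal X}+\Sigma)^{-1}{\cal A}\Big).
\]
Here and below $\Sigma$ and $\Xi$ are the matrices ${\rm diag}(-1,-1,1,\dots,1)$ of orders $d+1$ and $d+1+n$. It is shown in \cite{k} that the field equations are Eqs.~(\ref{eom}) with
\begin{equation}\label{het}
\gamma(Y,Y)={\rm Tr}\left[H^{-1}Y\,(\Xi-\Z^T\Sigma\Z)^{-1}Y^T\right],\qquad
\Gamma(Y,Y)=2\,Y\,\Xi\,\Z^TH^{-1}Y,
\end{equation}
where $H=\Sigma-\Z\Xi\Z^T$. The charging symmetries fix $h$ and act by $\Z\to C_1\Z C_2$, with $C_1^T\Sigma C_1=\Sigma$ and $C_2^T\Xi C_2=\Xi$.

The metric (\ref{het}) is analytic and nondegenerate at $\Z=0$, so A, B and C apply. A charging transformation preserves Eq.~(\ref{red}) and the class $\T^2$. Uniqueness under the condition (\ref{norm}) then gives
\begin{equation}\label{cov}
\Z[C_1\U C_2]=C_1\Z[\U]\,C_2,\qquad h[C_1\U C_2]=h[\U].
\end{equation}
We have obtained the following result. {\it Near infinity, the asymptotically flat solutions of the toroidally compactified heterotic string theory, taken up to diffeomorphisms, correspond one--to--one to the decaying harmonic $(d+1)\times(d+1+n)$ matrices $\U$, taken up to Euclidean motions. The charging group $O(2,d-1)\times O(2,d-1+n)$ acts by $\U\to C_1\U C_2$.}

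The equation for $\U$ follows from the flat--space Lagrangian
\[
L_0={\rm Tr}\left(\Sigma\,\partial_\mu\U\,\Xi\,\partial_\mu\U^T\right).
\]
This is the linear model which served in \cite{k} as a guide to the nonlinear one. It is pointed out there that the two Lagrangian theories are essentially different. Their solution spaces at infinity are nevertheless identified by our map, which is nonlocal and which also produces the three--metric. In particular, addition of free potentials is an exact superposition law, and it commutes with the charging symmetries.

The first nonlinear terms are easy to write down. Let $Q=\U_0$ be the charge matrix and put $\kappa=\frac12{\rm Tr}(\Sigma Q\Xi Q^T)$. Then Eq.~(\ref{rec}) gives
\[
k=-\frac{\kappa}{r^2}\,\sigma+O(r^{-3}),\qquad
\Z=\U+\frac{\kappa Q-Q\Xi Q^T\Sigma Q}{3r^3}+O(r^{-4}).
\]
Two known families provide checks, since for them the series terminates. If $\U=Q/r$ and $Q\Xi Q^T\Sigma Q=\kappa Q$, then substitution in Eq.~(\ref{red}) shows that $\Z=Q/r$, $k=-\kappa\sigma/r^2$ is exact. This cubic condition is of the type obeyed by black hole charges \cite{bns}, and the family contains the Schwarzschild solution. If $\U={\cal F}(x){\cal Q}$ with a constant matrix satisfying ${\cal Q}\Xi{\cal Q}^T=0$, then $\Z=\U$ and $h$ is flat. This is the extremal class of \cite{iwp}.

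The free potential also decides which solutions can be generated from a given kind of seed. Let $W$ be a linear space of matrices which is closed under the triple product
\[
\{Y_1,Y_2,Y_3\}=Y_1\Xi Y_2^T\Sigma Y_3+Y_3\Xi Y_2^T\Sigma Y_1 .
\]
Put $\Z^{\langle p\rangle}=(\Z\Xi\Z^T\Sigma)^p\Z$. Expanding $H^{-1}$, we find
\[
\Z^{\langle p+1\rangle}=\tfrac12\{\Z,\Z,\Z^{\langle p\rangle}\},\qquad
\Gamma(Y,Y)=\sum_{p\ge0}\{Y,\Z^{\langle p\rangle},Y\}.
\]
So $W$ is a consistent truncation, and the recursion (\ref{rec}) does not leave it. Conversely, $\U$ is a linear projection of $\Z$. Thus $\Z[\U]$ takes values in $W$ if and only if $\U$ does. Let $V_\U$ be the linear span of the values of $\U$. By Eq.~(\ref{cov}), a solution is a charging transform of a seed from the truncation $W$ exactly when
\[
C_1V_\U C_2\subset W
\]
for some admissible $C_1$ and $C_2$. This is a finite--dimensional algebraic test.

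For example, the bosonic string truncation ${\cal A}=0$ consists of the matrices whose last $n$ columns vanish. A solution is generated from it if and only if the common kernel of the matrices in $V_\U$ contains an $n$--dimensional subspace on which $\Xi$ is positive definite. Indeed, such subspaces are precisely the spans of the last $n$ columns of the matrices $C_2$. At the other extreme, if $V_\U$ is the whole matrix space, the solution cannot be generated from any proper truncation $W$.

\section{Multipole moments and related structures}

In this section we assume that $\Z\to-\Z$ is an isometry of $\gamma$. For the heterotic string it is the charging transformation with $C_1=-1$, $C_2=1$. The assumption also holds for every symmetric space in normal coordinates.

Consider three operations: $\Z\to-\Z$, the antipodal map of the sphere, and $u_m\to(-1)^mu_m$. Each preserves Eq.~(\ref{red}) and the classes (\ref{T}), and their composition fixes the series (\ref{U}). By uniqueness the composition fixes $u[\U]$, so
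\[
\Z_m(-\omega)=(-1)^{m-1}\Z_m(\omega),\qquad (k_m)_{\mu\nu}(-\omega)=(-1)^m(k_m)_{\mu\nu}(\omega).
\]
By Eq.~(\ref{norm}), the functions $\Z_m$, $(k_m)_{\mu\nu}$ and $(k_m)_{\mu\mu}$ contain spherical harmonics of degrees at most $m-1$, $m$ and $m-2$, respectively. In view of their parities, they are restrictions to the sphere of homogeneous polynomials of exactly these degrees.

Introduce the inverted coordinates $y=x/r^2$ and the rescaled fields
\begin{equation}\label{conf}
\tilde h=|y|^4h=(\delta_{\mu\nu}+k_{\mu\nu})\,dy^\mu dy^\nu,\qquad \tilde\Z=\Z/|y| .
\end{equation}
They are series of homogeneous polynomials in $y$ whose suprema on the unit sphere grow at most exponentially with the degree. By polarization the same is true on the complex unit ball. Hence {\it for every asymptotically flat solution the fields (\ref{conf}) are real--analytic at the point at infinity $y=0$, whatever the charges.} In \cite{bs} the conformal factor is built from the potentials, which is why a nonzero monopole is needed there. Here it is built from the geodesic distance.

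The Geroch--Hansen moments \cite{g,h} are the values at $y=0$ of the tensors defined by $P=\tilde\Z$ and
\[
P_{\mu_1\dots\mu_{j+1}}=\Big[\tilde\nabla_{\mu_1}P_{\mu_2\dots\mu_{j+1}}-\tfrac12j(2j-1)\tilde R_{\mu_1\mu_2}P_{\mu_3\dots\mu_{j+1}}\Big]^{\rm STF},
\]
where STF denotes the symmetric trace--free part. Theorem 8 of \cite{he} states the following. If $\tilde h_{\mu\nu}-\delta_{\mu\nu}$ is analytic, annihilates $y^\nu$ and has trace divisible by $|y|^2$, then
\[
y^{\mu_1}\cdots y^{\mu_j}P_{\mu_1\dots\mu_j}\equiv y^{\mu_1}\cdots y^{\mu_j}\partial_{\mu_1}\cdots\partial_{\mu_j}P\pmod{|y|^2}.
\]
The metric (\ref{conf}) satisfies these hypotheses. The Taylor term of degree $j$ of $\tilde\Z$ is $|y|^j\Z_{j+1}$, and it equals $|y|^j\U_j$ modulo $|y|^2$. Therefore
\begin{equation}\label{mom}
\U=\sum_{j\ge0}\frac{1}{j!}\,P_{\mu_1\dots\mu_j}(0)\,\frac{\omega^{\mu_1}\cdots\omega^{\mu_j}}{r^{j+1}} .
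\end{equation}
So $\U$ is the Newtonian potential whose moments are the exact relativistic ones. The moments do not change if $\Z$ is replaced by an odd analytic function $\Z+O(\Z^3)$, because the added terms lie in $\T^3$.

Combining Eq.~(\ref{mom}) with A and B, we obtain both of Geroch's conjectures. {\it The moments determine an asymptotically flat solution near infinity. A sequence of $V$--valued symmetric trace--free tensors is the sequence of moments of such a solution if and only if $|P_{\mu_1\dots\mu_j}|\le C^{j+1}j!$ for some constant $C$.}

Stationary vacuum gravity is the case $V=\mathbb C$ with $\gamma=2|dz|^2/(1-|z|^2)^2$, where $z=({\cal E}-1)/({\cal E}+1)$ and ${\cal E}$ is the Ernst potential. Hansen's potential is $\phi_M+i\phi_J=z/(1-|z|^2)$, so the moments above are his mass and angular momentum moments. An imaginary monopole is a NUT charge. The growth condition of \cite{bh} is thus sufficient without staticity, axial symmetry or nonzero mass. The stationary Einstein--Maxwell theory has a symmetric target space and is covered in the same way.

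\section{Vector matrix potentials}

The multidimensional fields are recovered algebraically from $h$ and from three pairs of scalar and vector matrices \cite{k,iwp}. The scalar ones are $H^{-1}\Z$, $H^{-1}$ and $\Z^TH^{-1}\Z$, and they are known once $\Z[\U]$ is known. The vector ones, regarded as one--forms, are defined by $d\Omega_i=*J_i$, where the currents
\begin{align*}
J_1&=H^{-1}d\Z-J_2\Z,\\
J_2&=H^{-1}\left(\Z\Xi\,d\Z^T-d\Z\,\Xi\Z^T\right)H^{-1},\\
J_3&=d\Z^TH^{-1}\Z-\Z^TH^{-1}d\Z+\Z^TJ_2\Z
\end{align*}
are conserved on shell \cite{k}. In radial coordinates these equations can be integrated for all solutions at once.

Let $\varepsilon$ be the area form of $q$. Then
\[
*J_i=r^2J_{i\,r}\,\varepsilon+dr\wedge\beta_i,\qquad \beta_{i\,A}=\varepsilon_{AB}\,q^{BC}J_{i\,C}.
\]
Conservation means that $\partial_r(r^2J_{i\,r}\varepsilon)$ equals the exterior derivative of $\beta_i$ on the sphere. The leading term $Q/r$ of $\Z$ does not depend on the angles, so for large $r$ we have convergent series $\beta_i=\sum_{m\ge2}r^{-m}\beta_{i,m}$. It follows that
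\[
d\Big(-\int_r^\infty\beta_i\,dr\Big)=*J_i-\lim_{r\to\infty}r^2J_{i\,r}\,\varepsilon .
\]
In polar angles $(\theta,\phi)$ the limit equals $-\Sigma Q\sin\theta\,d\theta\wedge d\phi$ for $i=1$. It vanishes for $i=2,3$, because these currents are at least quadratic in $\Z$. Up to gauge transformations, we obtain
\begin{equation}\label{vec}
\Omega_i=\delta_{i1}\,\Sigma Q\cos\theta\,d\phi-\sum_{m\ge2}\frac{\beta_{i,m}}{(m-1)\,r^{m-1}} .
\end{equation}
Thus all Dirac and Misner strings which reach infinity are contained in one term, and this term is linear in $\U$. In the gauge (\ref{vec}), the substitution $\U\to C_1\U C_2$ gives exactly
\[
\Omega_1\to(C_1^T)^{-1}\Omega_1C_2,\qquad
\Omega_2\to(C_1^T)^{-1}\Omega_2C_1^{-1},\qquad
\Omega_3\to C_2^T\Omega_3C_2 ,
\]
in agreement with \cite{k}.

\section{Conclusion}

We have shown that one matrix potential linearizes both the charging symmetries and the field equations of the toroidally compactified heterotic string theory, for all asymptotically flat fields near infinity. For the critical string, with $d=7$ and $n=16$, the general solution depends on $192$ unconstrained harmonic functions. The matrix $\Z$, the three--metric and the vector potentials follow from them by a convergent algebraic recursion. Only the analyticity of the target metric entered the proofs of A, B and C, so these statements hold for any theory which reduces to Eqs.~(\ref{eom}).

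The result has two limitations. It concerns the two--derivative effective action, and it describes the exterior region (\ref{rad}). It does not tell which free potentials continue inward to regular horizons or to smooth horizonless geometries. That question can now be posed as one about the singularities of a harmonic matrix.

\end{document}
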